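\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{natbib}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vrad}{vrad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\dvol}{d_{\mathrm{vol}}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}

\title{Separability of Random Many-Qubit States:\\
The Threshold $5^N/(2N\log N)$ and the Volume Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

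\begin{document}
\maketitle

\begin{abstract}
We determine how large an environment is needed for a random state of $N$ qubits to be fully separable. The threshold for the dimension of the environment is $(1+o(1))\,5^N/(2N\log N)$. The known volume and inradius estimates place it only between about $4.56^N$ and $6^N$. More generally, for a growing number $N$ of systems of a fixed dimension $D$, the threshold is $(1+o(1))(D^2+D-1)^N/(\dvol N\log N)$, where $\dvol=2(D-1)$ is the volume dimension of a random pure state of one system. The volume dimension was introduced to bound kernel density estimators under singular distributions. We use it to bound a remainder term in proving that a Gaussian perturbation of the maximally mixed state is, up to a negligible error, an average of product states over a high level set of a Gaussian field. The same construction closes the gap of order $\sqrt{N\log N}$ in the estimates of Szarek and of Aubrun and Szarek for the volume of the separable states of many small systems. We also show that a random pure state of $N$ qubits stays entangled under white noise until its weight falls to $5^{-N/2}$, up to a factor of order $\sqrt{N\log N}$.
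\end{abstract}

\section{Introduction}
\label{sec:intro}

Whether a typical mixed state is entangled is a basic quantitative question of quantum information theory \citep{ZHSL98,AS17}. Formally, consider $N$ systems of dimension $D$, so that the total dimension is $d=D^N$. A state is (fully) \emph{separable} if it is a convex combination of tensor products of $N$ pure states, and \emph{entangled} otherwise. The standard model of a typical state is the \emph{random induced state} $\rho_{d,s}$, obtained by drawing a uniform unit vector in $\mathbb{C}^d\otimes\mathbb{C}^s$ and tracing out the environment $\mathbb{C}^s$. For $s=1$ this state is pure, and as $s\to\infty$ it approaches the maximally mixed state $I/d$. The problem is to locate the value of $s$ at which entanglement disappears.

There are two asymptotic regimes. In the first, a fixed number of systems become large. Here \citet{ASY14} proved that there is a sharp threshold, which for two systems lies between $cD^3$ and $CD^3\log^2D$. This paper is about the second regime, in which $D$ is fixed and $N\to\infty$, as in a register of qubits.

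For many small systems, two features of the set $\Sep$ of separable states are known. Its Hilbert--Schmidt inradius for qubits is of order $6^{-N/2}$ \citep{GB05,AS06,Hil07}. Its volume was estimated by \citet{Sz05} for qubits and by \citet{AS06} for every $D$. If $\mathcal{D}$ is the set of all states, then
\begin{equation}
c_D\,(D+1)^{-\frac N2(1-D^{-2})}\le\left(\frac{\vol\Sep}{\vol\mathcal{D}}\right)^{\frac1{d^2-1}}\le C_D\sqrt{N\log N}\,(D+1)^{-\frac N2(1-D^{-2})}.
\label{eq:old}
\end{equation}
Combined with the method of \citet{ASY14}, these two results put the threshold for qubits between $(2\cdot3^{3/4})^N\approx4.56^N$ and $6^N$, up to powers of $N$. We know of no published result that determines the exponential rate, or that closes the gap in \eqref{eq:old}.

Our aim is to settle both questions. Let
\begin{equation}
\Lambda:=2(D-1)\,N\log N,\qquad s_*:=\frac{(D^2+D-1)^N}{\Lambda}.
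\label{eq:sstar}
\end{equation}
We prove that, for every fixed $D\ge2$ and $\epsilon\in(0,1)$, as $N\to\infty$,
\[
\PP(\rho_{d,s}\in\Sep)\to
\begin{cases}
0&\text{if } s\le(1-\epsilon)s_*,\\
1&\text{if } s\ge(1+\epsilon)s_*.
\end{cases}
\]
For qubits $s_*=5^N/(2N\log N)$, so neither the volume nor the inradius gives the right exponent.

One of our estimates also appears in density estimation. \citet{KSRW19} observed that the moments of a kernel with bandwidth $h$ are controlled by the largest probability of a ball of radius $h$, whether or not the distribution has a density. They called the resulting exponent the \emph{volume dimension} and derived uniform bounds for kernel density estimators from it. A random pure state of one system has a singular distribution in $\mathbb{R}^{D^2}$, with volume dimension $2(D-1)$, and the $k$-th power of the overlap between two states is a kernel of bandwidth $k^{-1/2}$. Their moment bound therefore controls the high Hermite components of any function of a Gaussian field on the product states. This bounds part of the error in our separable decomposition. The volume dimension is the factor $2(D-1)$ in \eqref{eq:sstar}.

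The paper contributes the following.
\begin{enumerate}
\item For a Gaussian field on an $N$-fold product space, we show that the field can be recovered linearly from its level set at any height $\sqrt{\nu N\log N}$ with $\nu<\dvol$ (Theorem~\ref{thm:level}).
\item We determine the separability threshold for many small systems, including the leading constant (Corollary~\ref{cor:threshold}).
\item We determine how much white noise destroys the entanglement of $\rho_{d,s}$. The answer is asymptotically exact when $s/d\to\infty$ (Theorem~\ref{thm:large}), and exact up to a factor $\Lambda$ for every $s\ge1$ (Theorem~\ref{thm:all}).
\item We show that the upper bound in \eqref{eq:old} has the right order, and we find the constant (Theorem~\ref{thm:volume}).
\end{enumerate}

The nearest earlier works are \citet{AS06} and \citet{ASY14}. From the first we take the product net in Lemma~\ref{lem:sup} and the upper bound on the volume through Urysohn's inequality in an isotropic position, which goes back to \citet{Sz05}. From the second we take the reduction to a gauge and the comparison between $\rho_{d,s}$ and a Gaussian matrix. We expand operators in product states as \citet{BCJLPS99} did for qubits and \citet{Rungta01} for general $D$. Those authors certify separability by showing that the expansion is nonnegative, which in our estimates loses a factor $\Lambda^2$ in $s$. Splitting a nonlinear function of a Gaussian field into its linear part and a Hermite remainder is a classical device, used for instance by \citet{Rietz74}. The new step is to apply it to a very high level set and to bound the remainder by the volume dimension.

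\section{Notation}
\label{sec:notation}

This section fixes notation. The standard facts that we use are listed in Appendix~\ref{app:background}, and all proofs are in the supplementary material.

The integer $D\ge2$ is fixed, $d=D^N$, and logarithms are natural. The symbols $o(1)$ and $o_P(1)$ refer to $N\to\infty$, the second to convergence in probability. We write $\mathcal{H}$ for the real space of Hermitian operators on $(\mathbb{C}^D)^{\otimes N}$ with the Hilbert--Schmidt inner product, and $\mathcal{H}_0$ for its traceless part. The volume radius $\vrad(K)$ of a convex body $K$ is the radius of the Euclidean ball of the same dimension and volume.

For a state $\rho$, let
\[
R(\rho):=\inf\left\{\lambda>0:\ \frac Id+\frac1\lambda\Big(\rho-\frac Id\Big)\in\Sep\right\}.
\]
Thus $\rho$ is separable if and only if $R(\rho)\le1$, and the noisy state $(1-p)I/d+p\rho$ is separable if and only if $pR(\rho)\le1$. For entangled states, $R(\rho)-1$ is the random robustness of \citet{VT99}.

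\section{Volume Dimension}
\label{sec:dimension}

We begin with the notion of dimension that governs all the results below. Let $P$ be a Borel probability measure on a Euclidean space, with compact support $\X$, and let $\mathbb{B}(x,r)$ be the open ball with center $x$ and radius $r$.

\begin{definition}[\citealp{KSRW19}]
The \emph{volume dimension} of $P$ is
\[
\dvol:=\sup\left\{\nu\ge0:\ \limsup_{r\to0}\,\sup_{x\in\X}\frac{P(\mathbb{B}(x,r))}{r^\nu}<\infty\right\}.
\]
\end{definition}

The next lemma is their bound on kernel moments, applied to a Gaussian kernel of bandwidth $k^{-1/2}$.

\begin{lemma}
\label{lem:moment}
Let $\kappa$ be a measurable function on $\X^2$ with $|\kappa(x,y)|\le e^{-c\|x-y\|^2}$ for some $c>0$. For every $\nu\in(0,\dvol)$ there is a constant $C$ such that, for all $k\ge1$,
\[
\sup_{x\in\X}\int|\kappa(x,y)|^k\,dP(y)\le Ck^{-\nu/2}.
\]
\end{lemma}

We will apply it to the following singular distribution.

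\begin{example}
\label{ex:pure}
Let $\X$ be the set of rank-one orthogonal projections on $\mathbb{C}^D$, with the Hilbert--Schmidt distance, and let $P$ be the unitarily invariant probability measure on $\X$. For fixed $x$ and $y\sim P$, the overlap $u=\tr(xy)$ has density $(D-1)(1-u)^{D-2}$ on $[0,1]$, and $\|x-y\|^2=2(1-u)$. Hence
\begin{equation}
P(\mathbb{B}(x,r))=(r^2/2)^{D-1}\qquad(0<r\le\sqrt2).
\label{eq:ball}
\end{equation}
So $\dvol=2(D-1)$, and $\Lambda=\dvol N\log N$.
\end{example}

\section{Level sets of a Gaussian field on a product space}
\label{sec:level}

In this section $P$ is arbitrary. Let $\mu=P^{\otimes N}$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ refer to $L_2(\mu)$. Fix a finite-dimensional space $V_1$ of continuous real functions on $\X$ that contains the constants, and let $q(x,y)$ be the kernel of the orthogonal projection of $L_2(P)$ onto $V_1$. The orthogonal projection $\Pi$ of $L_2(\mu)$ onto $V:=V_1^{\otimes N}$ then has kernel $q_N(z,z')=\prod_{a=1}^Nq(z_a,z'_a)$.

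\begin{assumption}
\label{ass:field}
The field $\xi$ is a centered Gaussian element of $V$ with covariance
\[
\E\,\xi(z)\xi(z')=\prod_{a=1}^N\kappa(z_a,z'_a).
\]
Here $\kappa$ does not depend on $N$, $\kappa(x,x)=1$, and $|\kappa(x,y)|\le e^{-c\|x-y\|^2}$ for some $c>0$.
\end{assumption}

Such a field takes both signs. We show that $1+\lambda\xi$ is nevertheless close to the projection of a nonnegative function, even for $\lambda$ of order $\sqrt{N\log N}$. The accuracy depends on
\[
\beta:=\iint\kappa(x,y)^2\,|q(x,y)|\,dP(x)\,dP(y).
\]

\begin{theorem}
\label{thm:level}
Let $\xi$ satisfy Assumption~\ref{ass:field}, fix $\nu\in(0,\dvol)$, and put $t=\sqrt{\nu N\log N}$. Let $Z$ be a standard normal variable and $h=\mathbf{1}_{(t,\infty)}/\PP(Z>t)$. Then
\begin{equation}
\Pi\big(h\circ\xi\big)=1+\lambda\xi+e,
\label{eq:level}
\end{equation}
where $\lambda=\E[Z\mid Z>t]\ge t$ and $\E\|e\|_2^2\le(\beta+o(1))^N$.
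\end{theorem}

The restriction $\nu<\dvol$ comes from comparing two quantities. The squared norm of $h$ is about $N^{\nu N/2}$. By Lemma~\ref{lem:moment}, the projection $\Pi$ multiplies the squared norm of a Hermite component of degree close to $N$ by at most about $N^{-\dvol N/2}$.

\section{Separability in a Gaussian direction}
\label{sec:gauge}

From now on $\X$ and $P$ are those of Example~\ref{ex:pure}, and $V_1$ is the space of functions $x\mapsto\tr(Bx)$ with $B$ Hermitian. For $z\in\X^N$ let $\pi(z)=z_1\otimes\cdots\otimes z_N$. Then $\Sep$ is the convex hull of the $\pi(z)$, and $V$ consists of the functions $z\mapsto\tr(B\pi(z))$ with $B\in\mathcal{H}$.

\subsection{Operators as functions}

Define the \emph{symbol} $p_A\in V$ of an operator $A\in\mathcal{H}$ by
\[
p_A(z):=\tr(AQ_z),\qquad Q_z:=\bigotimes_{a=1}^ND\big((D+1)z_a-I\big).
\]
Each factor of $Q_z$ has the eigenvalue $D^2$ once and the eigenvalue $-D$ with multiplicity $D-1$. Hence
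\begin{equation}
\tr Q_z=d,\qquad\|Q_z\|_\op=d^2,\qquad\sigma^2:=\tr Q_z^2=d^2(D^2+D-1)^N.
\label{eq:Q}
\end{equation}
In particular $p_{I/d}=1$ and $s_*=\sigma^2/(d^2\Lambda)$. The last formula in \eqref{eq:Q} is the source of the number $5$ for qubits.

\begin{lemma}
\label{lem:symbol}
If $A,B\in\mathcal{H}$ and $w(z)=\tr(B\pi(z))$, then $\langle p_A,w\rangle=\tr(AB)$. In particular $\int p_A\,d\mu=\tr A$, $\langle p_{\pi(z)},w\rangle=w(z)$, and
\[
q(x,y)=D\big((D+1)\tr(xy)-1\big).
\]
The map $A\mapsto p_A$ is the $N$-th tensor power of a map whose singular values are $\sqrt D$, once, and $\sqrt{D(D+1)}$, with multiplicity $D^2-1$.
\end{lemma}

The nonnegative elements of $V$ play the role of entanglement witnesses. For $f\in V$ let
\[
\gamma(f):=\sup\Big\{-\langle f,w\rangle:\ w\in V,\ w\ge0,\ \int w\,d\mu=1\Big\}.
\]
This functional is sublinear, and $\gamma(f+c)=\gamma(f)-c$ for every constant $c$. Put $\omega:=2D/(D+1)$.

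\begin{lemma}
\label{lem:gauge}
\begin{enumerate}
\item[(a)] The gauge of $\Sep-I/d$ at $A\in\mathcal{H}_0$ is $\gamma(p_A)$. In particular $R(\rho)=\gamma(p_\rho-1)$.
\item[(b)] If $f\in L_2(\mu)$ is nonnegative, then $\gamma(\Pi f)\le0$.
\item[(c)] For every $f\in V$, we have $\gamma(f)\le\omega^{N/2}\|f\|_2$.
\item[(d)] If $f\in V$ is nonzero and $\int f\,d\mu=0$, then $\|f\|_2^2/\|f\|_\infty\le\gamma(f)\le\|f\|_\infty$.
\end{enumerate}
\end{lemma}

To use part (d) we need a uniform deviation bound. As for kernel density estimators, its logarithmic factor is the volume dimension of $\mu$ times the logarithm of an inverse bandwidth, which here is about $\sqrt N$.

\begin{lemma}
\label{lem:sup}
There is a sequence $\eta_N\to0$, depending only on $D$, with the following property. Let $v>0$ and $b\ge0$, and let $F$ be a random element of $V$ such that
\begin{equation}
\log\E e^{\theta F(z)}\le\frac{v\theta^2}{2(1-b|\theta|)}\qquad\text{for all $z$, whenever } b|\theta|<1.
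\label{eq:subgamma}
\end{equation}
Put $T=(1+\eta_N)(\sqrt{v\Lambda}+b\Lambda)$. Then $\E\|F\|_\infty\le T$ and $\PP(\|F\|_\infty>T)\le e^{-N}$.
\end{lemma}

\subsection{Two Gaussian fields}

Let $G$ be a standard Gaussian vector of $\mathcal{H}$ and let $g$ be a standard Gaussian vector of $V$. We use the field $\xi_1=p_G/\sigma$ for the threshold and the field $\xi_2=g/d$ for the volume. With $Y=(D+1)\tr(xy)-1$, we have $q=DY$, and the covariances of the two fields are the $N$-fold products of
\begin{equation}
\kappa_1=\frac{(D+1)Y-1}{D^2+D-1}\qquad\text{and}\qquad\kappa_2=\frac YD.
\label{eq:kappas}
\end{equation}

\begin{lemma}
\label{lem:beta}
For every $D\ge2$, both $\xi_1$ and $\xi_2$ satisfy Assumption~\ref{ass:field}, and for both of them $\omega\beta<1$.
\end{lemma}

The inequality $\omega\beta<1$ says that the error in \eqref{eq:level} is small enough to be absorbed by Lemma~\ref{lem:gauge}(c). This gives our central estimate.

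\begin{proposition}
\label{prop:gauss}
For $\xi\in\{\xi_1,\xi_2\}$,
\[
\E\,\gamma\Big(\xi-\int\xi\,d\mu\Big)\le\frac{1+o(1)}{\sqrt\Lambda}.
\]
\end{proposition}

By comparison, the upper bound in Lemma~\ref{lem:gauge}(d) together with Lemma~\ref{lem:sup} gives only $(1+o(1))\sqrt\Lambda$.

\section{Separability threshold for random states}
\label{sec:threshold}

Throughout this section $s=s_N$ is an arbitrary sequence of positive integers.

\subsection{Arbitrary environments}

We first apply Lemma~\ref{lem:gauge}(d) to the symbol of the random state itself.

\begin{theorem}
\label{thm:all}
For every sequence $s\ge1$,
\[
(1-o_P(1))\sqrt{\frac{s_*}s}\ \le\ R(\rho_{d,s})\ \le\ (1+o_P(1))\,\Lambda\sqrt{\frac{s_*}s}.
\]
\end{theorem}

\begin{example}
\label{ex:noise}
Take $D=2$ and $s=1$, so that $\rho$ is a uniformly random pure state of $N$ qubits, and fix $\epsilon\in(0,1)$. With probability tending to one, the state $(1-p)I/d+p\rho$ is
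\[
\text{separable if } p\le\frac{(1-\epsilon)\,5^{-N/2}}{\sqrt{2N\log N}},\qquad
\text{entangled if } p\ge(1+\epsilon)\,5^{-N/2}\sqrt{2N\log N}.
\]
For the GHZ state the critical weight is $1/(1+2^{N-1})$ \citep{DC00}. A typical pure state therefore remains entangled at exponentially smaller weights than the GHZ state.
\end{example}

\subsection{Large environments}

When $s$ is much larger than $d$, the centered state can be compared with a Gaussian matrix. We use the following result, in which $\|\cdot\|_K$ is the gauge of $K$.

\begin{proposition}[{\citealp[Proposition 3.1]{ASY14}}]
\label{prop:asy}
Let $G_0$ be a standard Gaussian vector in the space of traceless Hermitian $d\times d$ matrices. There are constants $C_{d,s}$, tending to $1$ as $d\to\infty$ and $s/d\to\infty$, such that every convex body $K$ in this space with $0$ in its interior satisfies
\[
\E\Big\|\rho_{d,s}-\frac Id\Big\|_K\le\frac{C_{d,s}}{d\sqrt s}\,\E\|G_0\|_K.
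\]
\end{proposition}

Together with Proposition~\ref{prop:gauss}, it shows that the lower bound of Theorem~\ref{thm:all} is exact.

\begin{theorem}
\label{thm:large}
If $s/d\to\infty$, then $R(\rho_{d,s})=(1+o_P(1))\sqrt{s_*/s}$.
\end{theorem}

Since $s_*/d\to\infty$, the threshold lies in this range.

\begin{corollary}
\label{cor:threshold}
For every fixed $D\ge2$ and $\epsilon\in(0,1)$, as $N\to\infty$,
\[
\sup_{1\le s\le(1-\epsilon)s_*}\PP(\rho_{d,s}\in\Sep)\to0
\qquad\text{and}\qquad
\inf_{s\ge(1+\epsilon)s_*}\PP(\rho_{d,s}\in\Sep)\to1.
\]
\end{corollary}

In words, a random state of $N$ qubits loses its entanglement when the environment has $N\log_25-\log_2(2N\log N)$ qubits, which is about $2.32N$.

\begin{remark}
When $s/d$ stays bounded, as in Example~\ref{ex:noise}, Proposition~\ref{prop:asy} does not apply in this form, and we do not determine the power of $N$ in $R(\rho_{d,s})$. This does not affect Corollary~\ref{cor:threshold}.
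\end{remark}

\section{Volume of the set of separable states}
\label{sec:volume}

Finally, we apply Proposition~\ref{prop:gauss} to $\xi_2$. This field is isotropic in $V$, so the proposition bounds the volume of $\Sep$ from below, and the bound meets Urysohn's upper bound.

\begin{theorem}
\label{thm:volume}
For every fixed $D\ge2$, as $N\to\infty$,
\[
\left(\frac{\vol\Sep}{\vol\mathcal{D}}\right)^{\frac1{d^2-1}}
=\big(e^{1/4}+o(1)\big)\sqrt{2(D-1)N\log N}\;(D+1)^{-\frac N2(1-D^{-2})}.
\]
\end{theorem}

For qubits the right-hand side is $(e^{1/4}+o(1))\sqrt{2N\log N}\,3^{-3N/8}$. Thus the lower bound in \eqref{eq:old} can be raised by the whole factor $\sqrt{N\log N}$.

\appendix
\clearpage
\section*{\centerline{SUPPLEMENTARY MATERIAL}}

\section{Background and Standard Facts}
\label{app:background}

\paragraph{Random pure states.} For the measure $P$ of Example~\ref{ex:pure} and Hermitian operators $A,B$ on $\mathbb{C}^D$,
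\begin{equation}
\int\tr(Ax)\,dP(x)=\frac{\tr A}D,\qquad
\int\tr(Ax)\tr(Bx)\,dP(x)=\frac{\tr A\tr B+\tr(AB)}{D(D+1)}.
\label{eq:haar}
\end{equation}

\paragraph{Hermite polynomials.} Let $Z$ be standard normal with density $\varphi$, and let $H_k(x)=\E(x+iZ)^k$. The functions $H_k/\sqrt{k!}$ form an orthonormal basis of $L_2(\varphi)$, and $(H_{k-1}\varphi)'=-H_k\varphi$. Minkowski's inequality and $\E|Z|^k\le k^{k/2}$ give $|H_k(x)|\le(|x|+\sqrt k)^k$. If $Z,Z'$ are jointly normal and standard with correlation $r$, then $\E H_j(Z)H_k(Z')=k!\,r^k\mathbf{1}\{j=k\}$. For $t>0$,
\[
t\le\E[Z\mid Z>t]=\frac{\varphi(t)}{\PP(Z>t)}\le t+\frac1t.
\]

\paragraph{Tails.} A random variable $F(z)$ that satisfies \eqref{eq:subgamma} obeys
\begin{equation}
\PP\big(|F(z)|>\sqrt{2vy}+by\big)\le2e^{-y}\qquad(y>0);
\label{eq:tail}
\end{equation}
see \citet[Section 2.4]{BLM13}.

\paragraph{Quadratic forms.} Let $g_1,\dots,g_s$ be independent standard complex Gaussian vectors in $\mathbb{C}^d$, and let $W=\sum_ig_ig_i^*$. Then $W/\tr W$ has the law of $\rho_{d,s}$. For Hermitian $B$ with $\|B\|_\op<1$,
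\begin{equation}
\log\E e^{\tr(BW)}=-s\log\det(I-B)=s\sum_{j\ge1}\frac{\tr B^j}j.
\label{eq:wishart}
\end{equation}
Consequently the covariance of $\tr(B_1W)$ and $\tr(B_2W)$ is $s\tr(B_1B_2)$. The joint cumulant of $\tr(B_1W),\dots,\tr(B_4W)$ is $s$ times a sum of six traces, each of a product of $B_1,\dots,B_4$ in some order.

\paragraph{Volume.} Let $K\subset\mathbb{R}^n$ be a convex body with $0$ in its interior, and let $g$ be a standard Gaussian vector. Then
\begin{equation}
\frac{\E\|g\|_2}{\E\|g\|_K}\le\vrad(K)\le\frac{\E\sup_{f\in K}\langle g,f\rangle}{\E\|g\|_2}.
\label{eq:vrad}
\end{equation}
The first inequality follows from polar coordinates and Jensen's inequality, and the second is Urysohn's inequality \citep[see][]{AS17}. Also $\E\|g\|_2=(1+o(1))\sqrt n$ as $n\to\infty$. The exact formula of \citet{ZS03} for the volume of $\mathcal{D}$ gives
\begin{equation}
\vrad(\mathcal{D})=(e^{-1/4}+o(1))\,d^{-1/2};
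\label{eq:allstates}
\end{equation}
see \citet{Sz05}.

\section{Proof for Section \ref{sec:dimension}}

As in \citet{KSRW19}, we integrate over the level sets of the kernel, which are balls.

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Since $\nu<\dvol$ and $P$ is a probability measure, there is $C_0$ such that $P(\mathbb{B}(x,r))\le C_0r^\nu$ for all $x\in\X$ and all $r>0$. Hence
\[
\int e^{-ck\|x-y\|^2}dP(y)=\int_0^\infty P\Big(\mathbb{B}\big(x,\sqrt{a/(ck)}\big)\Big)e^{-a}\,da
\le C_0\,\Gamma(1+\nu/2)\,(ck)^{-\nu/2}.\qedhere
\]
\end{proof}

\section{Proof for Section \ref{sec:level}}

We expand $h$ in Hermite polynomials. The components of low degree are controlled by $\beta$, and those of high degree by Lemma~\ref{lem:moment}.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
Write $h=\sum_{k\ge0}a_kH_k/\sqrt{k!}$. Then $a_0=1$, and for $k\ge1$,
\[
a_k=\frac1{\sqrt{k!}\,\PP(Z>t)}\int_t^\infty H_k\varphi=\frac{\lambda H_{k-1}(t)}{\sqrt{k!}}.
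\]
In particular $a_1=\lambda$. By Parseval's identity,
\begin{equation}
\sum_{k\ge0}a_k^2=\frac1{\PP(Z>t)}=\exp\Big(\frac\nu2N\log N+O(\log N)\Big).
\label{eq:parseval}
\end{equation}

Let $r=h\circ\xi-1-\lambda\xi$. Since $1$ and $\xi$ belong to $V$, the identity \eqref{eq:level} holds with $e=\Pi r$. Every $\xi(z)$ is standard normal, so
\[
\E\,r(z)r(z')=\sum_{k\ge2}a_k^2\prod_{a=1}^N\kappa(z_a,z'_a)^k.
\]
The series converges uniformly, because $|\kappa|\le1$. We have $\|e\|_2^2=\langle r,\Pi r\rangle$, and $q_N$ is a bounded product kernel. Therefore
\begin{equation}
\E\|e\|_2^2=\sum_{k\ge2}a_k^2\,b_k^N,\qquad b_k:=\iint\kappa(x,y)^kq(x,y)\,dP(x)\,dP(y).
\label{eq:second}
\end{equation}
We split this sum at $k_0=\lceil N/\log^2N\rceil$.

Let $2\le k\le k_0$. Then $|b_k|\le\beta$. For large $N$ we have $\lambda\le N$ and $t+\sqrt{k_0}\le N$, so $|a_k|\le N^k$. These terms contribute at most
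\[
k_0N^{2k_0}\beta^N=e^{O(N/\log N)}\beta^N.
\]

Let $k>k_0$, and fix $\nu'\in(\nu,\dvol)$. Lemma~\ref{lem:moment} gives $|b_k|\le C\|q\|_\infty k_0^{-\nu'/2}$. By \eqref{eq:parseval}, these terms contribute at most
\[
\big(C\|q\|_\infty k_0^{-\nu'/2}\big)^N\sum_{k\ge0}a_k^2
=\exp\Big(-\frac{\nu'-\nu}2N\log N+O(N\log\log N)\Big).
\]
The $N$-th root of the last expression tends to zero. Adding the two contributions gives $\E\|e\|_2^2\le(\beta+o(1))^N$.
\end{proof}

\section{Proof for Section \ref{sec:gauge}}

Lemma~\ref{lem:symbol} reduces to a computation on one system.

\begin{proof}[Proof of Lemma~\ref{lem:symbol}]
Everything in the statement is multiplicative under tensor products, and product operators span $\mathcal{H}$. So we may take $N=1$. Then $p_A(x)=D(D+1)\tr(Ax)-D\tr A$, which belongs to $V_1$ because $\tr x=1$. By \eqref{eq:haar},
\[
\int p_A(x)\tr(Bx)\,dP(x)=\tr A\tr B+\tr(AB)-\tr A\tr B=\tr(AB).
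\]
Taking $B=I$ gives $\int p_A\,dP=\tr A$. Taking $A=x\in\X$ shows that $p_x$ represents evaluation at $x$, so $q(x,y)=p_x(y)$.

The unit vector $I/\sqrt D$ is mapped to the constant $\sqrt D$. If $A$ is traceless, then $p_A$ has mean zero, and $\|p_A\|_2^2=D(D+1)\tr A^2$ by \eqref{eq:haar}. This gives the singular values.
\end{proof}

Lemma~\ref{lem:gauge} follows from duality and from a comparison of the $L_1$ and $L_2$ norms of a nonnegative element of $V$.

\begin{proof}[Proof of Lemma~\ref{lem:gauge}]
(a) Let $A\in\mathcal{H}_0$ and $\lambda>0$. Then $I/d+A/\lambda\in\Sep$ if and only if $\lambda I/d+A$ lies in the convex cone generated by the $\pi(z)$. This cone is closed, since $\Sep$ is compact and does not contain $0$. By the bipolar theorem, the condition is equivalent to $\tr(B(\lambda I/d+A))\ge0$ for every $B$ such that $w(z)=\tr(B\pi(z))$ is nonnegative. By Lemma~\ref{lem:symbol}, this says that $\lambda\int w\,d\mu+\langle p_A,w\rangle\ge0$ for all nonnegative $w\in V$. A nonzero such $w$ has positive integral, so the condition is $\lambda\ge\gamma(p_A)$. Finally $\gamma(p_A)\ge0$, as we see by taking $w=1$.

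(b) For nonnegative $w\in V$, we have $\langle\Pi f,w\rangle=\langle f,w\rangle\ge0$.

(c) By the Cauchy--Schwarz inequality, it is enough to prove that $\int w^2d\mu\le\omega^N(\int w\,d\mu)^2$ for nonnegative $w\in V$. If $N=1$, then $w(x)=\tr(Bx)$ with $B$ positive semidefinite, and \eqref{eq:haar} gives
\[
\int w^2dP\le\frac{2(\tr B)^2}{D(D+1)}=\omega\Big(\int w\,dP\Big)^2.
\]
For general $N$, apply this in the variable $z_1$ with the other variables fixed. The function $\int w\,dP(z_1)$ is a nonnegative element of $V_1^{\otimes(N-1)}$, so we conclude by induction.

(d) The upper bound is immediate. For the lower bound, take $w=1-f/\|f\|_\infty$.
\end{proof}

For Lemma~\ref{lem:sup} we use a product net, following \citet{AS06}. Its size is read off from the ball probabilities \eqref{eq:ball}.

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
We may assume that $N\ge3$. Put $\delta=1/(N\log N)<1/2$, and let $\mathcal{N}\subset\X$ be a maximal $\sqrt{2\delta}$-separated set. The balls of radius $\sqrt{2\delta}/2$ around its points are disjoint, so $|\mathcal{N}|\le(4/\delta)^{D-1}$ by \eqref{eq:ball}. By maximality, for every $y\in\X$ there is $x\in\mathcal{N}$ with $\tr(xy)\ge1-\delta$.

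Let $f(x)=\tr(Bx)$, so that $\|f\|_\infty=\|B\|_\op$. After changing the sign of $B$ if necessary, let $y$ be the projection onto an eigenvector with eigenvalue $\|B\|_\op$. Then $B-\|B\|_\op(2y-I)$ is positive semidefinite. Hence the point $x\in\mathcal{N}$ chosen for $y$ satisfies $f(x)\ge(1-2\delta)\|B\|_\op$. Applying this in one coordinate after another, we obtain
\[
\|F\|_\infty\le(1-2\delta)^{-N}\max_{z\in\mathcal{N}^N}|F(z)|,\qquad(1-2\delta)^{-N}=1+o(1).
\]

Put $y_0=\log2+(D-1)N\log(4/\delta)=(1+o(1))\Lambda/2$. By \eqref{eq:tail} and a union bound, for $y>0$,
\[
\PP\Big(\max_{z\in\mathcal{N}^N}|F(z)|>\sqrt{2v(y_0+y)}+b(y_0+y)\Big)\le e^{-y}.
\]
Since $N=o(\Lambda)$, the choice $y=N$ proves the bound in probability. The same display shows that the maximum is stochastically dominated by $\sqrt{2v(y_0+E)}+b(y_0+E)$, where $E$ is a standard exponential variable. By Jensen's inequality, its expectation is at most $\sqrt{2v(y_0+1)}+b(y_0+1)$.
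\end{proof}

Lemma~\ref{lem:beta} is a calculation with the first three moments of the overlap.

\begin{proof}[Proof of Lemma~\ref{lem:beta}]
Write $u=\tr(xy)$. The covariance of $p_G$ is $\tr(Q_zQ_{z'})$, whose one-system factor is $D^2((D+1)^2u-D-2)$. The covariance of $g$ is $q_N$. This proves \eqref{eq:kappas}.

Each $\kappa_i$ has the form $1-a(1-u)$ with $1<a\le9/5$. Where $\kappa_i\ge0$, it is at most $e^{-(1-u)}$. Where $\kappa_i<0$, we have $|\kappa_i|\le4/5\le e^{-1/5}$. In both cases $|\kappa_i|\le e^{-(1-u)/5}=e^{-\|x-y\|^2/10}$, so Assumption~\ref{ass:field} holds.

Now let $x,y\sim P$ be independent. From $\E u^j=j!\,(D-1)!/(D+j-1)!$ we get
\[
\E Y=\frac1D,\qquad\E Y^2=1,\qquad\E Y^3=\frac{2D+1}{D+2}.
\]
Let $Y_-=\max(-Y,0)$. The density of $u$ is at most $D-1$, so
\[
\E Y_-^j\le\frac{D-1}{(j+1)(D+1)},
\]
with equality when $D=2$. Hence
\[
m:=\E|Y|^3\le\frac{2D+1}{D+2}+\frac{D-1}{2(D+1)}.
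\]
The right-hand side equals $17/12$, $33/20$ and $9/5$ for $D=2,3,4$, and it is less than $5/2$ for every $D$.

For $\kappa_2$ we have $\beta=m/D$, so $\omega\beta=2m/(D+1)$. This is at most $17/18$ for $D=2$, at most $33/40$ for $D=3$, and less than $5/(D+1)\le1$ for $D\ge4$.

For $\kappa_1$ we have
\[
\omega\beta=\frac{2D^2}{(D+1)(D^2+D-1)^2}\Big((D+1)^2m-2(D+1)\,\E\,Y|Y|+\E|Y|\Big).
\]
If $D=2$, then $m=17/12$, $\E\,Y|Y|=7/9$ and $\E|Y|=5/6$, which gives $\omega\beta=214/225$. If $D\ge3$, we use $\E\,Y|Y|=1-2\E Y_-^2\ge1/3$ and $\E|Y|\le1$ to obtain
\[
\omega\beta\le\frac{2D^2(D+1)\,m}{(D^2+D-1)^2}.
\]
This is at most $594/605$ for $D=3$ and at most $288/361$ for $D=4$. For $D\ge5$, the inequality $(D^2+D-1)^2\ge D^2(D+1)(D+1-2/D)$ shows that it is at most $5/(D+1-2/D)<1$.
\end{proof}

Proposition~\ref{prop:gauss} now follows by inserting \eqref{eq:level} into the gauge.

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
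Fix $\nu\in(0,\dvol)$ and apply Theorem~\ref{thm:level}. By sublinearity and by Lemma~\ref{lem:gauge}(b) and (c),
\[
\lambda\gamma(\xi)=\gamma\big(\Pi(h\circ\xi)-1-e\big)\le\gamma\big(\Pi(h\circ\xi)\big)+1+\gamma(-e)\le1+\omega^{N/2}\|e\|_2.
\]
By Lemma~\ref{lem:beta}, $\omega^{N/2}\E\|e\|_2\le(\omega\beta+o(1))^{N/2}\to0$. Since $\lambda\ge t$, it follows that
\[
\E\gamma(\xi)\le\frac{1+o(1)}{\sqrt{\nu N\log N}}.
\]
Moreover $\gamma(\xi-\int\xi\,d\mu)=\gamma(\xi)+\int\xi\,d\mu$, and the last term has mean zero. Hence
\[
\limsup_{N\to\infty}\sqrt\Lambda\;\E\,\gamma\Big(\xi-\int\xi\,d\mu\Big)\le\sqrt{\dvol/\nu}.
\]
Letting $\nu$ increase to $\dvol$ completes the proof.
\end{proof}

\section{Proof for Section \ref{sec:threshold}}

For Theorem~\ref{thm:all}, we estimate the two norms that appear in Lemma~\ref{lem:gauge}(d).

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Realize $\rho_{d,s}$ as $\rho=W/\tr W$, with $W$ as in Appendix~\ref{app:background}. Put
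\[
B_z=Q_z-I,\qquad F(z)=\tr(B_zW).
\]
Then $p_\rho-1=F/\tr W$ and $\int F\,d\mu=0$. The variable $\tr W$ has mean and variance $sd$, so
\begin{equation}
\tr W=(1+o_P(1))\,sd.
\label{eq:trace}
\end{equation}
By \eqref{eq:Q}, $\tr B_z=0$, $\tr B_z^2=\sigma^2-d$ and $\|B_z\|_\op\le b:=2d^2$. Let $v=s(\sigma^2-d)$. Then $v=(1+o(1))s\sigma^2$, and uniformly in $s\ge1$,
\begin{equation}
\frac{b^2\Lambda}v\le(4+o(1))\,\Lambda\left(\frac{D^2}{D^2+D-1}\right)^N\to0.
\label{eq:small}
\end{equation}

We first bound the supremum norm. By \eqref{eq:wishart} and $|\tr B_z^j|\le b^{j-2}\tr B_z^2$, the field $F$ satisfies \eqref{eq:subgamma}. Lemma~\ref{lem:sup} and \eqref{eq:small} give
\begin{equation}
\|F\|_\infty\le(1+o_P(1))\sqrt{v\Lambda}.
\label{eq:supF}
\end{equation}

Next we consider $\|F\|_2^2$, whose mean is $v$. Since $F$ is centered,
\[
\mathrm{Cov}\big(F(z)^2,F(z')^2\big)=2\,\mathrm{Cov}\big(F(z),F(z')\big)^2+\mathrm{cum}\big(F(z),F(z),F(z'),F(z')\big).
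\]
In each of the six traces that make up the cumulant, bound two factors in operator norm and two in Hilbert--Schmidt norm. This shows that the cumulant is at most $6b^2v$ in absolute value. Also
\[
\mathrm{Cov}\big(F(z),F(z')\big)=s\tr(B_zB_{z'})=s\Big(\sigma^2\prod_{a=1}^N\kappa_1(z_a,z'_a)-d\Big).
\]
Integrating over $z$ and $z'$, we get
\[
\mathrm{Var}\big(\|F\|_2^2\big)\le4s^2\sigma^4\Big(\iint\kappa_1^2\,dP\,dP\Big)^N+4s^2d^2+6b^2v=o(v^2),
\]
because $\iint\kappa_1^2\,dP\,dP<1$, $d/\sigma^2\to0$, and \eqref{eq:small} holds. By Chebyshev's inequality,
\begin{equation}
\|F\|_2^2=(1+o_P(1))\,v.
\label{eq:l2F}
\end{equation}

By Lemma~\ref{lem:gauge}(a), $R(\rho)=\gamma(F)/\tr W$. Part (d) of the same lemma, with \eqref{eq:trace}, \eqref{eq:supF} and \eqref{eq:l2F}, gives
\[
(1-o_P(1))\frac{\sigma}{d\sqrt{s\Lambda}}\le R(\rho)\le(1+o_P(1))\frac{\sigma\sqrt\Lambda}{d\sqrt s}.
\]
Since $s_*=\sigma^2/(d^2\Lambda)$, this is the claim.
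\end{proof}

Theorem~\ref{thm:large} combines this lower bound in probability with an upper bound in expectation.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $K=\Sep-I/d\subset\mathcal{H}_0$. By Lemma~\ref{lem:gauge}(a) and (c), the gauge of $K$ is finite everywhere, so $0$ is an interior point of $K$. The traceless part $G_0$ of $G$ is a standard Gaussian vector of $\mathcal{H}_0$, and $p_{G_0}=\sigma(\xi_1-\int\xi_1\,d\mu)$. Propositions~\ref{prop:asy} and~\ref{prop:gauss} therefore give
\[
\E R(\rho_{d,s})\le\frac{1+o(1)}{d\sqrt s}\,\E\gamma(p_{G_0})\le(1+o(1))\frac\sigma{d\sqrt{s\Lambda}}=(1+o(1))\sqrt{\frac{s_*}s}.
\]
Put $X=R(\rho_{d,s})\sqrt{s/s_*}\ge0$. By Theorem~\ref{thm:all} and bounded convergence, $\E(1-X)_+\to0$. Hence
\[
\E(X-1)_+=\E X-1+\E(1-X)_+\to0,
\]
and so $X\to1$ in probability.
\end{proof}

The corollary is the comparison of $R(\rho_{d,s})$ with $1$.

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
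It suffices to treat an arbitrary sequence $s=s_N$ in each of the two ranges. If $s\le(1-\epsilon)s_*$, Theorem~\ref{thm:all} gives $\PP(R(\rho_{d,s})\le1)\to0$. If $s\ge(1+\epsilon)s_*$, then $s/d\to\infty$, because $D^2+D-1>D$. Theorem~\ref{thm:large} then gives $\PP(R(\rho_{d,s})\le1)\to1$.
\end{proof}

\section{Proof for Section \ref{sec:volume}}

We compute the volume radius in the space of symbols, and then return to the Hilbert--Schmidt metric.

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
Let $V_0\subset V$ be the subspace of functions with mean zero, of dimension $n=d^2-1$. Let
\[
K=\{p_A-1:\ A\in\Sep\}\subset V_0.
\]
By Lemma~\ref{lem:gauge}(a), the gauge of $K$ is $\gamma$. The function $g_0=d\,(\xi_2-\int\xi_2\,d\mu)$ is a standard Gaussian vector of $V_0$, so $\E\|g_0\|_2=(1+o(1))d$. By Proposition~\ref{prop:gauss},
\[
\E\|g_0\|_K\le(1+o(1))\,d/\sqrt\Lambda.
\]
By Lemma~\ref{lem:symbol}, $\sup_{f\in K}\langle g_0,f\rangle=\max_zg_0(z)$. Each $g_0(z)$ is normal with variance $d^2-1$, so Lemma~\ref{lem:sup} with $b=0$ gives
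\[
\E\sup_{f\in K}\langle g_0,f\rangle\le(1+o(1))\,d\sqrt\Lambda.
\]
The two sides of \eqref{eq:vrad} thus agree asymptotically, and $\vrad(K)=(1+o(1))\sqrt\Lambda$.

By Lemma~\ref{lem:symbol}, the geometric mean of the singular values of $A\mapsto p_A$ on $\mathcal{H}$ is $\tau^N$, where
\[
\tau=\sqrt D\,(D+1)^{\frac12(1-D^{-2})}.
\]
This map sends the unit vector $I/\sqrt d$ to the constant $\sqrt d$, and it sends $\mathcal{H}_0$ onto $V_0$. Its restriction to $\mathcal{H}_0$ therefore multiplies volumes by $\tau^{Nd^2}/\sqrt d$. The $n$-th root of this factor is $(1+o(1))\tau^N$. Hence
\[
\vrad(\Sep)=(1+o(1))\sqrt\Lambda\;d^{-1/2}(D+1)^{-\frac N2(1-D^{-2})}.
\]
Dividing by \eqref{eq:allstates} proves the theorem.
\end{proof}

\end{document}
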